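\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Ccd}{\Conv_{\mathrm{cd}}(\R^n)}
\newcommand{\Csc}{\Conv_{\mathrm{sc}}(\R^n)}
\newcommand{\Cfin}{\Conv(\R^n,\R)}
\newcommand{\sq}{\mathbin{\vcenter{\hbox{\rule{.3ex}{.3ex}}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Valuations of degree $n$ and $1$ on convex functions:\\ elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
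\maketitle

\begin{abstract}
Short proofs are given of the main theorems of Knoerr and Ulivelli on continuous, epi-translation invariant valuations on convex functions. The classification in degree $n$ is obtained by cutting the domain into cubes and applying dominated convergence. The approximation theorems in degree $1$ are obtained by separating a point from a finite-dimensional convex set. No result from the theory of valuations is assumed.
\end{abstract}

\section{Introduction}

Let $n\ge1$, and let $\Conv(\R^n)$ be the space of proper, lower semi-continuous, convex functions $u:\R^n\to(-\infty,+\infty]$ with the topology of epi-convergence. A real-valued functional $Z$ on a subset of this space is a \emph{valuation} if
\[
Z(u\vee v)+Z(u\wedge v)=Z(u)+Z(v)
\]
whenever $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ all lie in that subset. The notion is modelled on valuations on the space $\K^n$ of convex bodies in $\R^n$; see \cite[Chapter 6]{Sch} and the survey \cite{LM}.

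Three subspaces will occur. The space $\Cfin$ consists of the finite functions, $\Csc$ of those with $u(x)/|x|\to\infty$ as $|x|\to\infty$, and $\Ccd\subset\Csc$ of those whose domain $\dom u=\{u<\infty\}$ is compact. A functional $Z$ on one of the last two spaces is \emph{epi-translation invariant} if $Z(u(\cdot-x)+c)=Z(u)$ for $x\in\R^n$ and $c\in\R$. It is \emph{epi-homogeneous of degree $i$} if $Z(t\sq u)=t^iZ(u)$ for $t>0$, where $t\sq u=t\,u(\cdot/t)$.

Colesanti, Ludwig, and Mussnig \cite{CLM} showed that the continuous, epi-translation invariant valuations of degree $n$ on $\Csc$ are exactly the functionals $\int_{\dom u}\zeta(\nabla u)\,dx$ with $\zeta\in C_c(\R^n)$. The first main theorem of Knoerr and Ulivelli gives this representation on $\Ccd$ and relates it to the surface area measure $S_n(K,\cdot)$ of bodies $K\in\K^{n+1}$. Put
\[
\lfloor K\rfloor(x)=\inf\{t:(x,t)\in K\},\qquad \nu(y)=\frac{(y,-1)}{\sqrt{1+|y|^2}}.
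\]
The map $\nu$ is a homeomorphism from $\R^n$ onto the open lower half-sphere $\sph^n_-$.

\begin{theorem}[Knoerr and Ulivelli \cite{KU}]\label{thm:top}
Let $Z:\Ccd\to\R$ be a continuous, epi-translation invariant valuation, epi-homogeneous of degree $n$. There is a unique $\zeta\in C_c(\R^n)$ such that
\begin{equation}\label{eq:top}
Z(u)=\int_{\dom u}\zeta(\nabla u(x))\,dx\qquad\text{for all }u\in\Ccd,
\end{equation}
and a unique $\eta\in C(\sph^n)$ with support in $\sph^n_-$ such that
\begin{equation}\label{eq:sphere}
Z(\lfloor K\rfloor)=\int_{\sph^n}\eta\,dS_n(K,\cdot)\qquad\text{for all }K\in\K^{n+1}.
\end{equation}
They are related by $\zeta(y)=\eta(\nu(y))\sqrt{1+|y|^2}$.
\end{theorem}

The proof in \cite{KU} transfers $Z$ to $\K^{n+1}$ and applies McMullen's classification of the valuations of degree $n$ there \cite{McM}. The proof in \cite{CLM} combines Hadwiger's characterization of volume \cite{Had}, an inclusion-exclusion principle based on Groemer's extension theorem, piecewise affine approximation, and the continuity of Hessian measures. The later generalization to polynomial valuations \cite{KU2} also draws on Hadwiger's theorem.

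We use none of these results. Continuity of $Z$ at a single function gives the bound $|Z(u)|\le C(\diam\dom u)^n$. This bound makes $Z(u)$ a sum over the cubes of a grid, and it supplies the majorant needed to pass from these sums to \eqref{eq:top}. The argument applies to every $u$ directly, so the continuity of the integral in \eqref{eq:top} is never needed.

The second main theorem of \cite{KU} is a functional version of a result of Goodey and Weil \cite{GW}. We state it together with its companion for smooth densities, which is also implicit in \cite{Kn2}. Here $u^*$ is the Fenchel-Legendre transform of $u$, and $B_R$ is the closed ball of radius $R$ about the origin.

\begin{theorem}[Knoerr and Ulivelli \cite{KU}]\label{thm:one}
Let $Z:\Csc\to\R$ be a continuous, epi-translation invariant valuation, epi-homogeneous of degree $1$. Then $Z$ is the limit, uniformly on compact subsets of $\Csc$, of a sequence of valuations $Z_j$ with the same properties. The sequence can be chosen in either of the following forms.
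\begin{enumerate}
\item There are $\ell_j,w_j\in\Ccd$ such that, for all $u\in\Csc$,
\[
Z_j(u)=\int_{\dom\ell_j}u^*(\nabla\ell_j(x))\,dx-\int_{\dom w_j}u^*(\nabla w_j(x))\,dx.
\]
\item There are $\phi_j\in C_c^\infty(\R^n)$, supported in one ball and with $\int\phi_j\,a\,dx=0$ for every affine function $a$, such that $Z_j(u)=\int\phi_j\,u^*\,dx$ for all $u\in\Csc$.
\end{enumerate}
\end{theorem}

The first part is slightly stronger than in \cite{KU}, where the formula holds only for $u\in\Ccd$. The proof in \cite{KU} rests on three results: additivity in degree $1$, which \cite{CLM} derives from the homogeneous decomposition; the compactly supported Goodey-Weil distributions of \cite{Kn}; and Minkowski's existence theorem. We prove additivity directly and then approximate $Z$ by finite sums $\sum c_iu^*(y_i)$. For such sums, $\ell_j$ and $w_j$ can be written down by hand. The price is that the $c_i$ come from a separation argument, whereas \cite{KU} has an explicit formula for $\phi_j$.

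Several ideas below have earlier sources. Recovering an integrand by rescaling small cubes is the blow-up method of the calculus of variations, compare \cite{FM}. The thin boxes in the proof of Theorem \ref{thm:top} are a variant of the cylinders in \cite[Proposition 27]{CLM}, which are also used in \cite{KU}. Identity \eqref{eq:simplex} is a functional form of Hadwiger's canonical dissection of a simplex, the classical route to Minkowski additivity \cite{Had,Spi}. Lemma \ref{lem:local} is known from \cite{Kn}, and it was pointed out in \cite{KU2} that the topology is what forces it. Lemma \ref{lem:points} adapts the standard approximation of continuous affine functions on a compact convex set, see \cite{Phe}.

Section \ref{sec:prelim} collects the background. Theorems \ref{thm:top} and \ref{thm:one} are proved in Sections \ref{sec:top} and \ref{sec:one}, which are independent of each other.

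\section{Preliminaries}\label{sec:prelim}

We write $l_y(x)=y\cdot x$ and $f_+=f\vee0$. The function $I_A$ equals $0$ on $A$ and $+\infty$ elsewhere.

\subsection{Convex functions}

A sequence $(u_j)$ epi-converges to $u$ if, for every $x$, we have $\liminf u_j(x_j)\ge u(x)$ for all sequences $x_j\to x$, and $u_j(x_j)\to u(x)$ for at least one of them. In particular, uniform convergence on a common compact domain implies epi-convergence. We use the following standard facts from \cite{RW}.
\begin{itemize}
\item A convex function is locally Lipschitz and almost everywhere differentiable in the interior of its domain. The boundary of the domain is a null set.
\item Epi-convergence is metrizable. On $\Cfin$ it coincides with locally uniform convergence \cite[Theorems 7.58 and 7.17]{RW}. The members of a compact subset of $\Cfin$ are therefore uniformly bounded, and hence uniformly Lipschitz, on every ball.
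\item The transform $u^*(y)=\sup_x(x\cdot y-u(x))$ is an involution and maps $\Csc$ homeomorphically onto $\Cfin$ \cite[Theorems 11.1, 11.8, and 11.34]{RW}.
\end{itemize}

If $u,v$, and $u\wedge v$ belong to $\Conv(\R^n)$, then
\begin{equation}\label{eq:dual}
(u\wedge v)^*=u^*\vee v^*,\qquad (u\vee v)^*=u^*\wedge v^*.
\end{equation}
The first identity is immediate. For the second, note that the closed sets $\{u-l_y\le t\}$ and $\{v-l_y\le t\}$ have a convex union, so they meet whenever both are non-empty.

The transform turns $t\sq u$ into $tu^*$, and translations of the epi-graph into the addition of affine functions. Thus, as observed in \cite{CLM}, $Z$ satisfies the hypotheses of Theorem \ref{thm:one} if and only if $W(v)=Z(v^*)$ is a continuous valuation on $\Cfin$ with
\begin{equation}\label{eq:W}
W(tv+a)=tW(v)\qquad\text{for all }t>0\text{ and all affine }a.
\end{equation}

\subsection{Convex bodies}

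Let $K\in\K^{n+1}$. If $K$ has interior points, $S_n(K,\cdot)$ is the image of the Hausdorff measure $\haus^n$ on $\partial K$ under the outer unit normal, which is unique almost everywhere. If $K$ lies in a hyperplane with unit normals $\pm N$, then $S_n(K,\cdot)=\haus^n(K)(\delta_N+\delta_{-N})$. See \cite[Chapter 4]{Sch}.

The function $u=\lfloor K\rfloor$ belongs to $\Ccd$: its epi-graph is the sum of $K$ and a vertical ray, and its domain is the projection of $K$. For $\eta\in C(\sph^n)$ with support in $\sph^n_-$,
\begin{equation}\label{eq:area}
\int_{\sph^n}\eta\,dS_n(K,\cdot)=\int_{\dom u}\eta(\nu(\nabla u(x)))\sqrt{1+|\nabla u(x)|^2}\,dx.
\end{equation}
Indeed, suppose that $K$ has interior points. Boundary points above $\partial\dom u$ have a horizontal normal. Up to a null set, the boundary points with normal in $\sph^n_-$ therefore form the graph of $u$ over the interior of $\dom u$. There the normal is $\nu(\nabla u)$ and the area element is $\sqrt{1+|\nabla u|^2}\,dx$, which gives \eqref{eq:area}. If $K$ lies in a non-vertical hyperplane, it is the graph of $u$ and the same computation applies. If $K$ lies in a vertical hyperplane, both sides vanish.

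\section{Proof of Theorem \ref{thm:top}}\label{sec:top}

Let $Z$ be as in Theorem \ref{thm:top}, and assign the value $0$ to the constant function $+\infty$. Since $2\sq I_{\{0\}}=I_{\{0\}}$, homogeneity gives $Z(I_{\{0\}})=0$.

Suppose that $u_j\in\Ccd$ and $u_j\ge u_j(0)=0$. If $\diam\{u_j\le t\}\to0$ for every $t>0$, then $u_j$ epi-converges to $I_{\{0\}}$, directly by the definition. Hence, for such functions,
\begin{equation}\label{eq:shrink}
\diam\{u_j\le t\}\to0\ \text{ for every }t>0\quad\Longrightarrow\quad Z(u_j)\to0.
\end{equation}

\begin{lemma}\label{lem:bound}
There is a constant $C$ such that $|Z(u)|\le C(\diam\dom u)^n$ for all $u\in\Ccd$.
\end{lemma}
\begin{proof}
Every $u\in\Ccd$ attains its minimum, so a translation of the epi-graph achieves $u\ge u(0)=0$. By \eqref{eq:shrink}, there is thus $\delta>0$ such that $|Z(u)|\le1$ whenever $\diam\dom u\le\delta$. Homogeneity gives the claim with $C=\delta^{-n}$.
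\end{proof}

\begin{lemma}\label{lem:grid}
For $u\in\Ccd$ and $m\in\mathbb{N}$,
\begin{equation}\label{eq:grid}
Z(u)=\sum_Q Z(u+I_Q),
\end{equation}
where $Q$ runs through the closed cubes of the grid $\frac1m\mathbb{Z}^n$.
\end{lemma}
\begin{proof}
For a hyperplane $H$ with closed half-spaces $H^\pm$, the valuation property gives
\begin{equation}\label{eq:cut}
Z(u)=Z(u+I_{H^+})+Z(u+I_{H^-})-Z(u+I_H).
\end{equation}
By our convention, this also holds when $\dom u$ misses $H$.

Let $1\le k\le n$, and assume that $Z$ vanishes on functions whose domain has dimension less than $k$. For $k=1$ this holds by Lemma \ref{lem:bound}. Let $\dom u$ lie in a $k$-dimensional affine subspace $E$, and tile $E$ by a grid of $k$-dimensional cubes $Q$ of side $1/m$. Apply \eqref{eq:cut} successively along the finitely many walls of this grid that meet $\dom u$. The last term of \eqref{eq:cut} vanishes each time, so we obtain \eqref{eq:grid} for this grid.

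If $k<n$, the sum has $O(m^k)$ non-zero terms, each $O(m^{-n})$ by Lemma \ref{lem:bound}. Letting $m\to\infty$ gives $Z(u)=0$, so the assumption holds for $k+1$. By induction we reach $k=n$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $Q_0=[0,1]^n$. Formula \eqref{eq:top} forces the definition
\[
\zeta(y)=Z(l_y+I_{Q_0}),
\]
and this function is continuous because $Z$ is.

Fix $u\in\Ccd$. For almost every $x$ and every $m$, exactly one cube $Q_m(x)=q_m+\frac1mQ_0$ of the grid $\frac1m\mathbb{Z}^n$ contains $x$. Lemma \ref{lem:grid} says that
\[
Z(u)=\int_{\R^n}f_m(x)\,dx,\qquad\text{where } f_m(x)=m^nZ(u+I_{Q_m(x)}).
\]
The functions $f_m$ vanish outside a fixed bounded set, and $|f_m|\le Cn^{n/2}$ by Lemma \ref{lem:bound}. If $x\notin\dom u$, then $f_m(x)=0$ for large $m$. If $x$ is an interior point of $\dom u$ at which $u$ is differentiable, then for large $m$ invariance and homogeneity give
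\[
f_m(x)=Z(u_m),\qquad\text{where } u_m(z)=m\big(u(q_m+z/m)-u(q_m)\big)+I_{Q_0}(z).
\]
Since $Q_m(x)$ lies within distance $\sqrt n/m$ of $x$, differentiability shows that $u_m\to l_{\nabla u(x)}$ uniformly on $Q_0$. Hence $f_m(x)\to\zeta(\nabla u(x))$, and dominated convergence yields \eqref{eq:top}.

Suppose that $\zeta(y_j)\ne0$ for a sequence with $|y_j|\to\infty$. Let $C_j$ be a rectangular box of volume $1/|\zeta(y_j)|$ with a vertex at $0$, one edge from $0$ pointing in the direction of $y_j$, and the other $n-1$ edges from $0$ of length $1/j$. Then $v_j=l_{y_j}+I_{C_j}$ satisfies $v_j\ge v_j(0)=0$ and
\[
\diam\{v_j\le t\}\le \frac{t}{|y_j|}+\frac{\sqrt n}{j}.
\]
So $Z(v_j)\to0$ by \eqref{eq:shrink}, whereas $|Z(v_j)|=1$ by \eqref{eq:top}. This contradiction shows that $\zeta$ has compact support.

Finally, the relation $\zeta(y)=\eta(\nu(y))\sqrt{1+|y|^2}$ is a bijection between $C_c(\R^n)$ and the continuous functions on $\sph^n$ with support in $\sph^n_-$. By \eqref{eq:area}, it turns \eqref{eq:top} into \eqref{eq:sphere}. Taking for $K$ the graph of $l_y$ over $Q_0$ shows that \eqref{eq:sphere} determines $\eta(\nu(y))$, so $\eta$ is unique.
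\end{proof}

The representation on $\Csc$ due to \cite{CLM} follows by truncation.

\begin{corollary}
If $Z$ is a continuous, epi-translation invariant valuation on $\Csc$, epi-homogeneous of degree $n$, then there is $\zeta\in C_c(\R^n)$ such that \eqref{eq:top} holds for all $u\in\Csc$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:top} to the restriction of $Z$, and let $\zeta$ be supported in $B_\rho$. For $u\in\Csc$, the functions $u_t=u+I_{\{u\le t\}}$ lie in $\Ccd$ for large $t$ and epi-converge to $u$ as $t\to\infty$. Fix $x_0\in\dom u$. If $|\nabla u(x)|\le\rho$, then $u(x)\le u(x_0)+\rho|x-x_0|$. As $u\in\Csc$, this bounds $|x|$ and hence $u(x)$. The integrals in \eqref{eq:top} for $u_t$ and for $u$ therefore agree for large $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Let $Z$ be as in Theorem \ref{thm:one}, and let $W(v)=Z(v^*)$. Then $W$ is a continuous valuation on $\Cfin$ satisfying \eqref{eq:W}. In particular, it vanishes on affine functions.

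\begin{lemma}\label{lem:add}
$W(v+g)=W(v)+W(g)$ for all $v,g\in\Cfin$.
\end{lemma}
\begin{proof}
By continuity, we may assume that $g=a_0\vee\dots\vee a_d$ with affine $a_i$. We use induction on $d$, for all $v$ simultaneously. The case $d=0$ is \eqref{eq:W}.

Let $d\ge1$, fix $v$, and put $F(h)=W(v+h)-W(v)-W(h)$. This is a valuation that is unchanged when an affine function is added to $h$. By the induction hypothesis, $F(p+q)=0$ if $p$ and $q$ are each maxima of at most $d$ affine functions.

Set $p_k=a_0\vee\dots\vee a_k$ and $q_k=a_k\vee\dots\vee a_d$. For $1\le k\le d$,
\begin{equation}\label{eq:simplex}
(p_{k-1}+g)\vee(p_k+q_k)=p_k+g,\qquad (p_{k-1}+g)\wedge(p_k+q_k)=p_{k-1}+q_k.
\end{equation}
Indeed, at each point either $g=q_k$ or $g=p_{k-1}=p_k$, and in both cases \eqref{eq:simplex} is evident. Hence
\[
F(p_k+g)-F(p_{k-1}+g)=F(p_k+q_k)-F(p_{k-1}+q_k).
\]
The right side is $0$ for $k<d$, and it is $F(g+a_d)=F(g)$ for $k=d$. Summing over $k$ gives $F(2g)-F(a_0+g)=F(g)$, that is, $F(2g)=2F(g)$. The same applies to $2g,4g,\dots$, so
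\[
F(g)=2^{-m}F(2^mg)=W(2^{-m}v+g)-2^{-m}W(v)-W(g).
\]
The right side tends to $0$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:local}
There is $R\ge2$ such that $W(v)=W(w)$ whenever $v=w$ on $B_R$.
\end{lemma}
\begin{proof}
By continuity at $0$, there are $r,\delta>0$ such that $|W(h)|\le1$ whenever $|h|\le\delta$ on $B_r$. If $h=0$ on $B_r$, this applies to all positive multiples of $h$, so $W(h)=0$.

Let $R=r+2$, and let $v=w$ on $B_R$. Put $g(x)=M(|x|-r-1)$. Since $v$ and $w$ have affine minorants, we can take $M>0$ so large that $v+g$ and $w+g$ are non-positive on $B_r$ and non-negative outside $B_R$. Then
\[
v+(w+g)_+=w+(v+g)_+,
\]
because $v=w$ on $B_R$ and both sides equal $v+w+g$ elsewhere. The two positive parts are convex and vanish on $B_r$, so Lemma \ref{lem:add} gives $W(v)=W(w)$.
\end{proof}

\begin{lemma}\label{lem:points}
For every $\varepsilon>0$ there are distinct points $y_1,\dots,y_N\in B_R$ and numbers $c_1,\dots,c_N$ such that $\sum c_ia(y_i)=0$ for all affine $a$ and
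\begin{equation}\label{eq:points}
\Big|W(v)-\sum_{i=1}^Nc_iv(y_i)\Big|\le(1+\sqrt n)\,\lambda\,\varepsilon
\end{equation}
whenever $\lambda>0$ and $v\in\Cfin$ is $\lambda$-Lipschitz on $B_R$.
\end{lemma}
\begin{proof}
Let $(y_i)$ be a dense sequence of distinct points in $B_R$ that begins with $0,e_1,\dots,e_n$. Let $L$ be the set of $1$-Lipschitz convex functions on $\R^n$ that vanish at these first $n+1$ points. It is convex, contains $0$, and is compact by the Arzel\`a-Ascoli theorem. The compact sets
\[
\{(v,w)\in L\times L:\ W(v)-W(w)=\varepsilon,\ v(y_i)=w(y_i)\text{ for }i\le N\}
\]
decrease with $N$ and have empty intersection by Lemma \ref{lem:local}. So one of them is empty, and we fix such an $N>n$. This means that $(0,\varepsilon)\notin A-A$, where
\[
A=\{(v(y_1),\dots,v(y_N),W(v)):v\in L\}\subset\R^N\times\R.
\]
The set $A$ is compact, and it is convex by Lemma \ref{lem:add} and \eqref{eq:W}. Strict separation gives $c\in\R^N$ and $c_0\in\R$ with
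\[
c_0s-c\cdot z<c_0\varepsilon\qquad\text{for all }(z,s)\in A-A.
\]
Taking $(z,s)=0$ shows that $c_0>0$, so we may assume that $c_0=1$. Since $\pm A\subset A-A$,
\begin{equation}\label{eq:L}
\Big|W(v)-\sum_{i=1}^Nc_iv(y_i)\Big|<\varepsilon\qquad\text{for all }v\in L.
\end{equation}
The coefficients $c_1,\dots,c_{n+1}$ play no role in \eqref{eq:L}, and the points $y_1,\dots,y_{n+1}$ are affinely independent. We can therefore change these coefficients so that the sum vanishes on all affine functions.

Now let $v$ be $\lambda$-Lipschitz on $B_R$, and let $a$ be the affine function that agrees with $v$ at $0,e_1,\dots,e_n$. Then $v-a$ is $\lambda'$-Lipschitz on $B_R$ with $\lambda'=(1+\sqrt n)\lambda$. The function
\[
\tilde v(x)=\min_{y\in B_R}\big(v(y)-a(y)+\lambda'|x-y|\big)
\]
is convex, $\lambda'$-Lipschitz on $\R^n$, and equal to $v-a$ on $B_R$. By \eqref{eq:W} and Lemma \ref{lem:local}, replacing $v$ by $\tilde v$ does not change the left side of \eqref{eq:points}. It remains to apply \eqref{eq:L} to $\tilde v/\lambda'\in L$.
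\end{proof}

The next lemma takes the place of Minkowski's existence theorem. We are free to choose the domain, and on a long thin box the problem is essentially one-dimensional.

\begin{lemma}\label{lem:box}
Given distinct $y_1,\dots,y_N\in\R^n$ and $m_1,\dots,m_N>0$, there is $\ell\in\Ccd$ such that
\[
\int_{\dom\ell}f(\nabla\ell(x))\,dx=\sum_{i=1}^Nm_if(y_i)\qquad\text{for every }f:\R^n\to\R.
\]
\end{lemma}
\begin{proof}
After a rotation and a renumbering, $y_1\cdot e_n<\dots<y_N\cdot e_n$. For $0<\delta\le1$, put $D=[-\delta/2,\delta/2]^{n-1}$ and $t_i=\delta^{1-n}(m_1+\dots+m_i)$, with $t_0=0$. Define
\[
\ell(x)=y_1\cdot x+\sum_{i=1}^{N-1}\big((y_{i+1}-y_i)\cdot(x-t_ie_n)\big)_++I_{D\times[0,t_N]}(x).
\]
Write $x=(x',x_n)$. The $i$th term of the sum is positive exactly above a graph $x_n=t_i+b_i(x')$, where $b_i$ is linear and independent of $\delta$. Put $b_0=b_N=0$.

Since $t_i-t_{i-1}\ge m_i$, for small $\delta$ the graphs of $t_0+b_0,\dots,t_N+b_N$ over $D$ are disjoint and lie in increasing order. Between the graphs with indices $i-1$ and $i$, the gradient of $\ell$ telescopes to $y_i$. As $D=-D$, the linear functions $b_i$ have integral zero over $D$, so this region has volume $\delta^{n-1}(t_i-t_{i-1})=m_i$. (For $n=1$, the set $D$ is a point and the regions are the intervals $[t_{i-1},t_i]$.)
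\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $y_i$ and $c_i$ from Lemma \ref{lem:points} with $\varepsilon=1/j$, and put
\[
W_j(v)=\sum_ic_iv(y_i).
\]
This is a continuous valuation on $\Cfin$ satisfying \eqref{eq:W}. By Section \ref{sec:prelim}, $Z_j(u)=W_j(u^*)$ is thus a continuous, epi-translation invariant valuation on $\Csc$, epi-homogeneous of degree $1$.

As $u$ ranges over a compact subset of $\Csc$, the functions $u^*$ have a common Lipschitz constant $\lambda$ on $B_{R+1}$. By \eqref{eq:points}, $Z_j\to Z$ uniformly on that subset. Write $c_i=m_i-m_i'$ with $m_i,m_i'>0$. Lemma \ref{lem:box}, applied to the masses $m_i$ and to the masses $m_i'$, gives $\ell_j$ and $w_j$ as required in the first part.

For the second part, let $\psi\in C_c^\infty(\R^n)$ be an even probability density supported in $B_\delta$, where $0<\delta\le1$ and $\delta\sum|c_i|\le1/j$. Put
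\[
\phi_j=\sum_ic_i\,\psi(\cdot-y_i).
\]
Then $\phi_j$ is supported in $B_{R+1}$, and $\int\phi_j\,a\,dx=\sum c_ia(y_i)=0$ for affine $a$. So $v\mapsto\int\phi_j\,v\,dx$ is again a continuous valuation satisfying \eqref{eq:W}. If $v$ is $\lambda$-Lipschitz on $B_{R+1}$, then
\[
\Big|\int\phi_j\,v\,dx-W_j(v)\Big|\le\lambda\delta\sum_i|c_i|\le\frac\lambda j.
\]
Hence the valuations $u\mapsto\int\phi_j\,u^*\,dx$ also converge to $Z$ uniformly on compact subsets.
\end{proof}

\end{document}
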